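# A short proof of the connecting lemma for pseudo-orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bonatti–Crovisier $C^1$ connecting lemma for pseudo-orbits. It includes the volume-preserving case and elliptic orbits on surfaces. No closing lemma, connecting lemma or tower theorem is assumed. Pugh's linear-algebra lemma is replaced by the minimization of a determinant. Tiled perturbation boxes and their combinatorics are replaced by the choice of a shortest chain.

## 1. Introduction

Let $M$ be a closed Riemannian manifold of dimension $d\ge1$, and let $f\in\mathrm{Diff}^1(M)$. If $M$ is disconnected, put its components at a large fixed distance from one another.

A *chain* from $x$ to $y$ is a sequence $x=x_0,\dots,x_n=y$ with $n\ge1$. Its $i$-th *step* is the pair $(p_i,x_i)$, where $p_i=f(x_{i-1})$. The *size* of the step is $\operatorname{dist}(p_i,x_i)$, and a step of size $0$ is *trivial*. An *$\varepsilon$-chain* has all its steps of size at most $\varepsilon$. We write $x\dashv y$ if there are $\varepsilon$-chains from $x$ to $y$ for all $\varepsilon>0$.

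**Theorem** (Bonatti–Crovisier [BC, Théorème 1.2]). *Assume one of the following:*

1. *every periodic orbit of $f$ is hyperbolic;*
2. *$d=2$, and every periodic orbit is hyperbolic or irrationally elliptic (its eigenvalues have modulus $1$ and are not roots of unity).*

*Let $\mathcal U$ be a neighbourhood of $f$ in $\mathrm{Diff}^1(M)$, or in $\mathrm{Diff}^1_\omega(M)$ if $f$ preserves a volume form $\omega$. If $x\dashv y$, then $g^n(x)=y$ for some $g\in\mathcal U$ and $n\ge1$. If $f$ is $C^r$, with $1\le r\le\infty$, then $g$ can be taken $C^r$.*

### Previous work

The proof in [BC] builds on Pugh's perturbation technique [P, PR] and Hayashi's connecting lemma [H], in the form given by Arnaud [A]. These local results were simplified by Mai [M] and Wen–Xia [WX], and made uniform by Wen [W]. To them, [BC] adds topological towers, whose construction was extended to metric spaces by Gutman [G] and Szabó [S].

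The later accounts that I know, [ABC] and [C1, Chapter 3], follow the scheme of [BC]. There are also symplectic versions and versions with weaker non-resonance hypotheses [ABC; C2, Theorem 2.5], which are not treated here.

### What is new

The theorem is not new. I also keep the broad strategy: move the jumps into a tower (Bonatti–Crovisier), spread each jump over time (Pugh), and take shortcuts (Hayashi). The contribution is to remove most of the machinery used to carry this out.

| In [BC] | Here |
|---|---|
| The Pugh–Robinson linear lemma, quoted without proof and made uniform by compactness (A.1) | A Lagrange multiplier computation giving the explicit bound $d/N$ (Lemma 3) |
| Iterated regrouping of nearby points (A.2–A.4) | An empty annulus and a shortest chain (Lemma 2) |
| Tiled cubes, in several families placed in general position (§2, §4.1) | Overlapping balls in an open set of arbitrary shape (Proposition 5) |
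| Transversality, stratification and a colouring lemma (§3) | Generic radii and the pigeonhole principle (Lemma 6) |
| Entrance and exit boxes at hyperbolic orbits (§4.2–4.5) | One compactness argument (Proposition 7) |

The determinant minimization comes from matrix scaling; see Gurvits–Samorodnitsky [GS] and, for vectors, Forster [F]. I have not seen it used for closing lemmas. Lemma 6 follows the induction of [BC], with the $d+1$ time slots of [G, S]. The idea of catching chains near an elliptic orbit in one small set is from [BC].

### Background facts and conventions

We use two textbook facts about a hyperbolic periodic orbit $\gamma$ [PdM, Chapter 2]. The second follows from the inclination lemma.

- A forward (respectively backward) orbit that stays close enough to $\gamma$ lies in $W^s(\gamma)$ (respectively $W^u(\gamma)$).
- If $a\in W^s(\gamma)$ and $b\in W^u(\gamma)$, then for any neighbourhoods of $a$ and $b$, some positive iterate of the first meets the second.

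The conservative case with $d=1$ is elementary, and we exclude it from now on. There $f$ is an isometry of a union of circles, and by hypothesis it has no periodic point. So the return map to the circle containing $y$ is a rotation. The orbit of $x$ visits this circle. Composing $f$ with a rotation of this circle by $t$ shifts the $k$-th visit by $kt$. Take $k$ large and a suitable $t=O(1/k)$.

A set $E$ is *$k$-free* if $E,f(E),\dots,f^k(E)$ are pairwise disjoint. Forward orbits start at time $1$. A step *lies in* a set if both its points do.

## 2. Shortcuts

We use the following observation three times.

**Shortcut principle.** *Let $\mathcal B$ be a family of subsets of $M$. Among the chains from $x$ to $y$ each of whose steps lies in a member of $\mathcal B$, take a shortest one. Then each member of $\mathcal B$ contains at most one of its steps.*

Indeed, if steps $i<j$ lie in $B$, then so does $(p_i,x_j)$, and $x_0,\dots,x_{i-1},x_j,\dots,x_n$ is a shorter such chain.

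All our perturbations come from the standard bump construction.

**Lemma 1.** *There are $\lambda\ge4$ and $\delta>0$ with the following property. Suppose that finitely many closed balls $\bar B(c_j,\lambda s_j/2)$, with $0\le s_j\le\delta$, are pairwise disjoint, and that $a_j,b_j\in\bar B(c_j,2s_j)$. Then there is a $C^\infty$ diffeomorphism $h$ with $h\circ f\in\mathcal U$ and $h(a_j)=b_j$ for all $j$.*

*Proof.* Work in a fixed finite atlas, in which $\omega$ is the standard volume in the conservative case. Take a smooth compactly supported vector field on $\mathbb R^d$ equal to $(1,0,\dots,0)$ on the unit ball. In the conservative case take the divergence-free field $(\partial_2\psi,-\partial_1\psi,0,\dots,0)$, where $\psi$ has compact support and equals the second coordinate on the unit ball.

For small $\tau$, the time-$\tau$ map moves $0$ by $\tau$, and its derivative is $O(\tau)$-close to the identity. Conjugating by a similarity gives a map that sends $a_j$ to $b_j$, has the same derivative bound, and is supported within $O(s_j/\tau)$ of $c_j$. If $a_j=b_j$, use the identity. Choose $\tau$ small, then $\lambda$ large, then $\delta$ small. The supports then lie in the given disjoint balls, and $h$ is the composition of these maps. ∎

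Fix the constants
$$m=76^d+2,\qquad \Lambda=\lambda^m,\qquad N=\lfloor 8d\Lambda\rfloor+1,\qquad T=(d+1)(2N+1).$$

**Lemma 2.** *Consider a chain from $x$ to $y$ with step sizes $e_i\le\delta/\Lambda$. Suppose that each ball $\bar B(p_i,\Lambda e_i)$ contains at most $m$ points of the set $\{p_1,\dots,p_n\}$. Then $y$ is on the forward orbit of $x$ for some $g=h\circ f\in\mathcal U$ with $h$ smooth.*

*Proof.* By the pigeonhole principle, for each $i$ there is $s_i\in\{e_i,\lambda e_i,\dots,\lambda^{m-1}e_i\}$ such that no $p_j$ satisfies
$$s_i<\operatorname{dist}(p_i,p_j)\le\lambda s_i.$$
Go through the indices in order of non-increasing $s_i$. Keep $i$ unless $p_i\in\bar B(p_j,s_j)$ for some $j$ already kept.

If $j$ is kept before $i$, then $\operatorname{dist}(p_i,p_j)$ exceeds $s_j$, and hence exceeds $\lambda s_j\ge\lambda(s_i+s_j)/2$. So the balls $\bar B(p_j,\lambda s_j/2)$, for $j$ kept, are pairwise disjoint.

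Every $p_i$ lies in $\bar B(p_j,s_j)$ for some kept $j$ with $s_j\ge s_i\ge e_i$. So every step lies in one of the balls $\bar B(p_j,2s_j)$ with $j$ kept. A shortest chain from $x$ to $y$ with this property has at most one step in each ball. Lemma 1 turns it into an orbit segment of some $h\circ f\in\mathcal U$. ∎

## 3. Spreading a jump over time

**Lemma 3.** *For any $L_0,\dots,L_{N-1}\in GL_d(\mathbb R)$ there are $S\in GL_d(\mathbb R)$ and symmetric positive definite matrices $A_0,\dots,A_{N-1}$ such that*
$$\sum_tA_t=I\qquad\text{and}\qquad \|L_tSA_t\|\cdot\|(L_tS)^{-1}\|\le\frac dN\quad\text{for all }t.$$

*Proof.* Put $Q_t=(L_t^{\top}L_t)^{-1}$. Minimize the determinant of $Q=\sum_t w_tQ_t$ over positive weights with $\prod_t w_t=1$. Since $\det Q\ge w_t^d\det Q_t$ for each $t$, the sublevel sets are compact, so a minimum exists. At a minimum, put
$$S=Q^{1/2},\qquad A_t=w_tS^{-1}Q_tS^{-1}.$$
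Then $\sum_tA_t=I$. By Lagrange's rule, $w_t\,\partial_{w_t}\log\det Q=\operatorname{tr}A_t$ does not depend on $t$. Hence $\operatorname{tr}A_t=d/N$.

Finally, $(L_tS)^\top(L_tS)=w_tA_t^{-1}$. Therefore
$$\|L_tSA_t\|^2=w_t\|A_t\|,\qquad \|(L_tS)^{-1}\|^2=\|A_t\|/w_t.$$
The product of the two norms is $\|A_t\|\le\operatorname{tr}A_t=d/N$. ∎

For a ball $B$, let $kB$ be the concentric ball with $k$ times the radius.

**Lemma 4.** *Every point of $M$ has a bi-Lipschitz coordinate neighbourhood $O\subset\mathbb R^d$ with the following property. Let $B$ be an open Euclidean ball with $\overline{4B}\subset O$, and let $a,b\in B$. Then there are points $a=z_0,\dots,z_N=b$ in $3B$ such that, for $0\le t<N$, the number $e_t=\operatorname{dist}(f^tz_t,f^tz_{t+1})$ satisfies*
$$\Lambda e_t\le\delta\qquad\text{and}\qquad\bar B(f^tz_t,\Lambda e_t)\subset f^t(4B).$$

*Proof.* Take a chart at the point. Let $L_t$ be the derivative of $f^t$ there, from the chart to an orthonormal frame. Change coordinates by the matrix $S$ of Lemma 3, and put $\mu_t=\|(L_tS)^{-1}\|^{-1}$. By continuity, on a small enough neighbourhood $O$,
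$$\|Df^t\,v\|\ge\frac{\mu_t}2|v|,\qquad \|Df^t\,A_tv\|\le\frac{2d\mu_t}{N}|v|\qquad(v\in\mathbb R^d,\ 0\le t<N).$$

Let $r$ be the radius of $B$, and set
$$z_t=a+(A_0+\dots+A_{t-1})(b-a).$$
The partial sums have norm at most $1$, so $z_t\in3B$. The second inequality gives $e_t\le4d\mu_tr/N$, so $\Lambda e_t<\mu_tr/2$. This is at most $\delta$ if $O$ is small. By the first inequality, any path from $f^tz_t$ that leaves $f^t(4B)$ has length at least $\mu_tr/2$. ∎

## 4. Closing the jumps in an $N$-free open set

Cover $M$ by finitely many charts from Lemma 4. Let $K\ge 1$ be a common bi-Lipschitz constant. Fix $\kappa>0$ smaller than both $1/(100K^2)$ and a Lebesgue number of the cover.

For an open set $V$, a *$V$-chain* is a chain all of whose steps satisfy
$$\operatorname{dist}(p_i,x_i)\le\kappa\operatorname{dist}(x_i,M\setminus V).\tag{1}$$

**Proposition 5.** *Let $V$ be an $N$-free open set whose components have diameter less than $\kappa$. If there is a $V$-chain from $x$ to $y$, then $f^N(y)$ is on the forward orbit of $x$ for some $g=h\circ f\in\mathcal U$ with $h$ smooth.*

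*Proof.* **A Whitney cover.** For each component of $V$, choose one of the charts containing its closure, and use that Euclidean structure on the component. Let $\rho(z)$ be the Euclidean distance from $z\in V$ to the boundary of its component. By (1), each step either is trivial, or lies in one component and satisfies $|p_i-x_i|\le\rho(x_i)/100$.

Take a maximal set of centres $c\in V$ whose open Euclidean balls of radius $\rho(c)/100$ are pairwise disjoint. Let $B_c$ be the Euclidean ball of radius $\rho(c)/20$ about $c$. This family has two properties.

- *The $B_c$ cover $V$, and each non-trivial step lies in one of them.* For $z\in V$, maximality gives a centre $c$ with $|z-c|<(\rho(z)+\rho(c))/100$. As $\rho$ is $1$-Lipschitz, $\rho(z)\le2\rho(c)$. So $B_c$ contains every point within $\rho(z)/100$ of $z$.
- *Each $4B_c$ meets at most $76^d$ of the balls $4B_{c'}$.* If they meet, then $2/3<\rho(c')/\rho(c)<3/2$ and $|c-c'|<\rho(c)/2$. The balls of radius $\rho(c)/150$ about these $c'$ are disjoint, and comparing volumes gives the bound.

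**Shortening.** Replace the chain by a shortest chain $x_0,\dots,x_n$ from $x$ to $y$ each of whose steps is trivial or lies in some $B_c$. Whenever $p_i\in V$, choose a ball $B_{c(i)}$ containing step $i$. By the shortcut principle, the centres $c(i)$ are distinct. Append the points $f(y),\dots,f^N(y)$.

**Spreading.** Suppose $i\le n$ and $p_i\in V$. The next $N$ steps are trivial and lie outside $V$, because $V$ is $N$-free. Apply Lemma 4 to $a=p_i$ and $b=x_i$ in $B_{c(i)}$. For $0\le t<N$, replace $x_{i+t}=f^t(b)$ by $f^t(z_{t+1})$; the last of these points does not change.

Steps $i,\dots,i+N-1$ become $(f^tz_t,f^tz_{t+1})$. Call them the *block* of $i$. The blocks are disjoint, and all other steps are trivial and unchanged.

**Counting.** By Lemmas 2 and 4, it suffices to show that each set $f^t(4B_c)$, with $0\le t<N$, contains at most $m$ of the points $p_j$ of the new chain.

Since $V$ is $N$-free, the block of $i$ contributes at most one point, and only if $4B_{c(i)}$ meets $4B_c$. So the blocks contribute at most $76^d$ points.

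Now let step $j$ belong to no block. If $N<j\le n$, then before spreading, steps $j-t,\dots,j$ were trivial and outside $V$. Hence $p_j\notin f^t(V)$. For the remaining $j$, the point $p_j$ belongs to $\{f(x),\dots,f^N(x)\}$ or to $\{f(y),\dots,f^N(y)\}$. Each of these sets meets $f^t(V)$ at most once. The total is at most $76^d+2=m$. ∎

## 5. Towers

Call a set $U$ *good* if:

- it is a finite union of open Riemannian balls, each with $T$-free closure;
- $\bar U$ is $N$-free, and its components have diameter less than $\kappa$.

**Lemma 6.** *Let $U$ be good, and let $X$ be a compact set with no periodic point of period at most $T$. Then there is a good set $V\supset U$ that meets $\{f(z),\dots,f^T(z)\}$ for every $z\in X$.*

*Proof.* The set $X$ is a finite union of compact sets, each with a $T$-free open neighbourhood $O$ such that $f(O),\dots,f^T(O)$ have diameter less than $\kappa$. By induction, assume that $X$ is one such set.

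Enlarging the balls of $U$ slightly keeps $U$ good. We do this so that no segment $f(z),\dots,f^T(z)$ meets $d+1$ of the boundary spheres. Almost every choice of radii works. Indeed, for fixed centres $c_j$ and times $n_j$, the Lipschitz map
$$M\to\mathbb R^{d+1},\qquad z\mapsto\big(\operatorname{dist}(f^{n_j}z,c_j)\big)_{0\le j\le d}$$
has an image of measure zero.

Split $\{1,\dots,T\}$ into $d+1$ intervals of $2N+1$ integers, with midpoints $t_0,\dots,t_d$. Let $X'$ be the compact set of $z\in X$ whose segment $f(z),\dots,f^T(z)$ misses $U$. Such a segment meets each closed ball at most once, and only on its boundary. So it meets $\bar U$ at most $d$ times, and it misses $\bar U$ during one whole interval, say the $j$-th.

Choose a ball about $f^{t_j}(z)$ whose closure lies in
$$f^{t_j}(O)\setminus\bigcup_{|t|\le N}f^t(\bar U).$$
By compactness, finitely many such balls suffice to meet the segments of all $z\in X'$. Add them to $U$. The sets $f^{t_j}(O)$ are pairwise disjoint and their union is $N$-free, so the result is good. ∎

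## 6. Moving the jumps into a tower

Let $P$ be the set of periodic points of period at most $T$. It is compact. Its points are isolated in $P$, since no eigenvalue is a root of unity. So $P$ is finite.

**Proposition 7.** *If $x,y\notin P$ and $x\dashv y$, then there is a $V$-chain from $x$ to $y$ for some good set $V$.*

*Proof.* We may assume that $y$ is not on the forward orbit of $x$. Then the lengths of the $\varepsilon$-chains from $x$ to $y$ tend to infinity as $\varepsilon\to0$.

For each orbit $\gamma\subset P$, choose an open neighbourhood $O_\gamma$ so small that:

- $\bar O_\gamma$ contains none of $x$, $y$, $f^{-T}(y)$;
- $\bar O_\gamma\cup f(\bar O_\gamma)$ misses $\bar O_{\gamma'}$ for $\gamma'\ne\gamma$;
- if $\gamma$ is hyperbolic, every half-orbit contained in $\bar O_\gamma$ converges to $\gamma$.

**Step 1: elliptic orbits.** This step is empty under hypothesis 1 of the Theorem. For each elliptic $\gamma\subset P$ we construct an arbitrarily small ball $U_\gamma$ near $\gamma$, with $T$-free closure, and an open neighbourhood $W_\gamma\subset O_\gamma$ of $\gamma$. With $C_\gamma=\frac\kappa4U_\gamma$, they will satisfy:

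> (E) For small $\varepsilon$, every $\varepsilon$-chain from $W_\gamma$ to $M\setminus O_\gamma$, or from $M\setminus O_\gamma$ to $W_\gamma$, has a step in $C_\gamma$.

Let $q$ be the period. Take a coordinate $z\in\mathbb C$ centred at a point of $\gamma$, in which $Df^q(0)$ is an irrational rotation $R$. For small $s>0$, the point $z=s$ and its first $T$ iterates are at mutual distances at least a constant times $s$. So the ball $U_\gamma$ of radius $\theta s$ about this point has $T$-free closure, for some $\theta>0$ independent of $s$.

In the coordinate $\zeta=z/s$, the ball $C_\gamma$ contains a disc $\{|\zeta-1|<3\sigma\}$, with $\sigma\in(0,1/4)$ independent of $s$. Choose $k$ such that any $k$ consecutive points of an $R$-orbit on the unit circle are $\sigma$-dense in the circle.

Let $D=\{|\zeta|\le2\}$. Fix $s$ so small that $f^{\pm q}$ is within $\sigma/(2k)$ of $R^{\pm1}$ on $D$, in the coordinate $\zeta$, and that $f^t(D)\subset O_\gamma$ for $|t|\le q$. Let $W_\gamma$ be the set of points that have both a forward and a backward iterate, of order between $1$ and $q$, in $\{|\zeta|<1/2\}$.

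For small $\varepsilon$, an $\varepsilon$-chain from $W_\gamma$ to $M\setminus O_\gamma$ enters $\{|\zeta|<1\}$ within $q$ steps. From there, record every $q$-th point as $\zeta_0,\zeta_1,\dots$. As long as $\zeta_j\in D$, the chain stays in $O_\gamma$ for $q$ more steps, and
$$|\zeta_{j+1}-R\zeta_j|\le\sigma/k.$$
The chain eventually leaves $O_\gamma$, so some $\zeta_j$ is within $\sigma/k$ of the unit circle. Then $\zeta_j,\dots,\zeta_{j+k-1}$ stay within $\sigma$ of an $R$-orbit on the circle. One of them is within $2\sigma$ of $1$, and the step arriving there lies in $C_\gamma$. The other direction is the same, reading the chain backwards. This proves (E).

**Step 2: the set $V$ and a chain.** Take the $U_\gamma$ small enough that their union $U$ is good. Apply Lemma 6 to $U$ and the compact set
$$X=M\setminus\Big(\bigcup_{\gamma\text{ hyperbolic}}O_\gamma\ \cup\bigcup_{\gamma\text{ elliptic}}W_\gamma\Big).$$
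This gives $V$. By compactness, there is $\eta>0$ such that
$$V_0=\{z:\operatorname{dist}(z,M\setminus V)>\eta\}$$
contains every $C_\gamma$ and still meets $\{f(z),\dots,f^T(z)\}$ for all $z\in X$.

For small $\varepsilon$, take a shortest chain $x_0,\dots,x_n$ from $x$ to $y$ each of whose steps has size at most $\varepsilon$ or lies in some $C_\gamma$. By the shortcut principle, it has at most one step in each $C_\gamma$.

*This chain avoids every $W_\gamma$.* Otherwise, follow it from a point of $W_\gamma$ forwards and backwards until it first leaves $O_\gamma$. Neither piece has a step in $C_{\gamma'}$ with $\gamma'\ne\gamma$, and one of them has no step in $C_\gamma$. That piece is an $\varepsilon$-chain contradicting (E).

Call a step *marked* if it lies in $V_0$. Unmarked steps have size at most $\varepsilon$. So, by compactness of $X$, for small $\varepsilon$:
$$\text{if }x_i\in X\text{ and }i+T\le n,\text{ then one of the steps }i+1,\dots,i+T\text{ is marked.}\tag{2}$$

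There is $\beta>0$ such that, whenever $\varepsilon\le\beta$, a marked step satisfies (1) even after each of its two points is moved by at most $\beta$. For steps of size at most $\varepsilon$, it suffices that $3\beta\le\kappa(\eta-\beta)$. For steps in $C_\gamma$, it suffices that $\kappa r/2+2\beta\le\kappa(3r/4-\beta)$, where $r$ is the radius of $U_\gamma$.

**Step 3: true orbits between marked steps.** We claim that, for small $\varepsilon$:

> (a) there is a marked step, and the first one has $p_i$ within $\beta$ of a forward iterate of $x$;
>
> (b) the last marked step has $x_i$ within $\beta$ of $f^{i-n}(y)$;
>
> (c) if $i<j$ are consecutive marked steps, some positive iterate of $B(x_i,\beta)$ meets $B(p_j,\beta)$.

Concatenating these orbit segments gives a $V$-chain from $x$ to $y$, by the choice of $\beta$. It remains to prove the claim.

With no marked step we would have an $\varepsilon$-chain, so $n\ge T$. This contradicts (2), since $x\in X$. By (2) again, the first marked step has index at most $T$. This gives (a).

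If the last $T$ steps were unmarked, $x_{n-T}$ would be close to $f^{-T}(y)\in\operatorname{int}X$, contradicting (2). This gives (b).

Suppose that (c) fails along a sequence $\varepsilon\to0$. Pass to a subsequence with $x_i\to a$ and $p_j\to b$. For a contradiction, it suffices to find a positive iterate of $B(a,\beta/2)$ that meets $B(b,\beta/2)$.

If $j-i$ is bounded along a subsequence, then $b$ is a forward iterate of $a$, and we are done. Otherwise $j-i\to\infty$. By (2), the points $x_i,\dots,x_{j-T-1}$ avoid $X$. They also avoid the sets $W_\gamma$, so they lie in the neighbourhoods of the hyperbolic orbits. By the separation of these neighbourhoods, they all lie in a single $O_\gamma$, and we may assume that $\gamma$ is independent of $\varepsilon$.

In the limit, the forward orbit of $a$ and the backward orbit of $f^{-T-1}(b)$ stay in $\bar O_\gamma$. Hence $a\in W^s(\gamma)$ and $b\in W^u(\gamma)$, and the inclination lemma gives the required iterate. ∎

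## 7. Proof of the Theorem

Choose neighbourhoods $\mathcal U'$ of $f$ and $\mathcal V$ of the identity, in $\mathrm{Diff}^1(M)$ or $\mathrm{Diff}^1_\omega(M)$ as appropriate, such that $\varphi\,\mathcal U'\varphi^{-1}\subset\mathcal U$ for all $\varphi\in\mathcal V$. Apply the preceding sections with $\mathcal U'$ in place of $\mathcal U$. If $y$ is on the forward orbit of $x$, take $g=f$. Assume that it is not.

**Suppose that $x,y\notin P$.** The lengths of the $\varepsilon$-chains from $x$ to $y$ tend to infinity. After deleting their last $N$ steps, their endpoints converge to $f^{-N}(y)$. Thus $x\dashv f^{-N}(y)$. Propositions 7 and 5, applied to $x$ and $f^{-N}(y)$, give $g\in\mathcal U'$ with $y$ on the forward orbit of $x$.

**Suppose that $x$ or $y$ lies in $P$.** Then $x\ne y$. As in [BC], we move the endpoints and conjugate.

If $x\in P$ has period $q$, fix a small $r>0$. Since $y$ is not on the orbit of $x$, for small $\varepsilon$ an $\varepsilon$-chain from $x$ to $y$ has a first point among $x_0,x_q,x_{2q},\dots$ outside $B(x,r)$. This point is within $O(r)$ of $x$, so it is not the endpoint. An accumulation point $x'$ of these points, as $\varepsilon\to0$, satisfies $x'\dashv y$ and $r\le\operatorname{dist}(x',x)=O(r)$. As $P$ is finite, $x'\notin P$. If $y\in P$, apply the same argument backwards.

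We obtain $x',y'\notin P$, arbitrarily close to $x,y$, with $x'\dashv y'$. By the cases already treated, $y'$ is on the forward orbit of $x'$ for some $g'\in\mathcal U'$. Lemma 1, applied to the identity and $\mathcal V$, gives a smooth $\varphi\in\mathcal V$ with $\varphi(x')=x$ and $\varphi(y')=y$. Take $g=\varphi g'\varphi^{-1}$.

In all cases $g$ is obtained by composing $f$ with $C^\infty$ diffeomorphisms, which preserve $\omega$ in the conservative case. So $g$ is as smooth as $f$. ∎
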